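\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\H{{\mathcal H}}
\def\J{{\mathcal J}}
\def\K{{\mathcal K}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\RR{{\mathcal R}}
\def\SS{{\mathcal S}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\HH{{\rm H}}
\def\p{{\rm p}}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ddt{\frac{\d}{\d t}}
\def\l{\langle}
\def\r{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\RE}{Re}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Failure of dissipativity for BBM with memory]
{Failure of dissipativity for the two-dimensional\\
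Benjamin-Bona-Mahony equation with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B41, 35C07, 35Q53, 45K05}
\keywords{Benjamin-Bona-Mahony equation, memory, absorbing sets, global attractors, travelling waves}

\begin{document}

\begin{abstract}
We study the equation
$$
u_t-\Delta u_t+\Div\Phi(u)-\int_0^\infty g(s)\Delta u(t-s)\d s=f
$$
on the two-dimensional torus, for cubic fluxes $\Phi$ whose cubic part is directed along an axis and whose quadratic part is not. If $f=0$, every solution decays exponentially. We prove that, nevertheless, for every bounded memory kernel there are arbitrarily small smooth steady forces, each of which sustains travelling waves of arbitrarily large energy. Hence there is no bounded absorbing set and no global attractor. We also locate the threshold: dissipativity is recovered for small forces when $g$ has a logarithmic singularity at zero, and for all forces when the singularity is stronger.
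\end{abstract}

\maketitle

\section{Introduction}

\noindent
The Benjamin-Bona-Mahony (BBM) equation $u_t-u_{txx}+u_x+uu_x=0$ was proposed in \cite{BBM} as a model for long water waves. In several space variables the convective terms become the divergence of a general flux \cite{GW,LCHWY}. Adding viscosity and a steady force gives
\begin{equation}\label{visc}
u_t-\Delta u_t+\Div\Phi(u)-\Delta u=f.
\end{equation}
Under periodic or Dirichlet conditions the flux does no work. A single multiplication by $u$ therefore produces a bounded absorbing set, whatever $\Phi$ and $f$ are. This is the starting point of the theory of attractors for \eqref{visc}; see \cite{CKP,WY}.

A natural question is whether this dissipativity survives when the viscosity is entirely replaced by a memory term:
\begin{equation}\label{BBM}
u_t-\Delta u_t+\Div\Phi(u)-\int_0^\infty g(s)\Delta u(t-s)\d s=f.
\end{equation}
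Here $g\geq0$ is convex and has unit mass. On a bounded interval, Dell'Oro, Mammeri and Pata \cite{DMP} proved exponential stability for $f=0$ and every nonlinearity $u^pu_x$. Dell'Oro, Goubet, Mammeri and Pata \cite{DGMP} then obtained the global attractor for $p=1$ and small $f$. Large forces and superquadratic fluxes were treated in \cite{DM}, after adding a Rayleigh friction. The same pattern appears for the Navier-Stokes-Voigt system with memory. Di Plinio, Giorgini, Pata and Temam \cite{DGPT} proved decay without forcing and dissipativity with Ekman friction, and pointed out that their dissipative estimate seemed inaccessible without friction. To our knowledge, no equation of this class was known to lose dissipativity.

We show that it can be lost, even under an arbitrarily small force. A model case of our main theorem is the equation
\begin{equation}\label{model}
u_t-\Delta u_t+u_x+uu_x+3\beta u^2u_y-\int_0^\infty g(s)\Delta u(t-s)\d s=f(x)
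\end{equation}
on the torus. For solutions independent of $y$, this is the equation of \cite{DGMP} with periodic conditions. Take
\begin{equation}\label{example}
f(x)=\varrho\,(\sin x+\cos x-4\sin2x-2\cos2x),
\end{equation}
with $\varrho>0$ below an absolute constant. Then, for every $\beta>0$ and every bounded kernel $g$, equation \eqref{model} has a sequence of time-periodic solutions whose energies tend to infinity. The constant $\beta$ may be as small as we like, and $g$ as close as we like to the Dirac mass. We also prove that a logarithmic singularity of $g$ at zero is the borderline for this phenomenon.

The heuristic reason is the following. A wave of large amplitude $a$ and wavenumber $n$, travelling along $y$, oscillates at a frequency of order $a^2/n$. At such frequencies the memory acts almost as a spring. For an exponential kernel, the wave dissipates a power of order only $n^4/a^2$. The force cannot act on the wave directly, but it maintains a small steady flow, which modulates the wave in the variable $x$. Through this modulation the wave receives a power of order $n^{-2}$, independent of $a$. Its sign is determined by the skewness of the gradient of the steady flow. When the sign is favorable, the two powers balance at $a\approx n^3$, and we obtain one wave for each of infinitely many $n$.

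The proof is a Lyapunov-Schmidt reduction around a cnoidal wave, ending with a scalar energy balance, in the spirit of the Poincar\'e-Pontryagin method for limit cycles. The spectral theory of the Lam\'e operator and its splitting by parity are classical (see e.g.\ \cite{GLT}). The main difficulty is that the linearization degenerates as $n\to\infty$. It does so at low transverse frequencies, because of translation invariance, and also near the frequency at which transversely modulated waves bifurcate (compare \cite{PEL}). The energy transfer has to be computed with an error that survives both losses.

Our examples use a cubic flux and two space variables. They do not decide whether purely quadratic models, such as the Navier-Stokes-Voigt system, are dissipative for large forces. Nor do we construct a single trajectory with unbounded energy.

\subsection*{Plan of the paper}
Sections \ref{S2} and \ref{S3} contain the setting and the basic energy estimates, and the results are stated in Section \ref{S4}. Section \ref{S5} concerns the cnoidal wave. In Sections \ref{S6} and \ref{S7} we solve the travelling wave problem up to one scalar equation. That equation is analyzed in Section \ref{S8} and solved in Section \ref{S9}. The positive results are proved in Section \ref{S10}.

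\section{Functional Setting and Notation}\label{S2}

\subsection{Geometric spaces}
Let $\T=\R/2\pi\Z$. All integrals over a period are normalized to be mean values, and $\l\cdot,\cdot\r$ and $\|\cdot\|$ are the corresponding $L^2$ product and norm. We work with real functions of zero mean on $\T^2$ and set
$$
A=-\Delta,\qquad B=I+A,\qquad \HH^r={\rm dom}(A^{r/2}),\qquad \|u\|_r=\|A^{r/2}u\|.
$$
In particular, $\|u\|\leq\|u\|_1$. The force $f\in\HH^{-1}$ is independent of time.

\subsection{Assumptions on the flux}
We take
\begin{equation}\label{flux}
\Phi(u)=\big(a_1u+\tfrac12u^2,\ a_2u+a_3u^2+\beta u^3\big),\qquad a_1,a_2,a_3\in\R,\quad\beta>0.
\end{equation}
Up to rescaling $u$ and reflecting $y$, this is the general polynomial flux of degree three whose cubic coefficient is parallel to the $y$-axis and whose quadratic coefficient is not.

\subsection{Assumptions on the memory kernel}
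Let $g(s)=\int_s^\infty\mu(y)\d y$, where $\mu\geq0$ is locally absolutely continuous on $(0,\infty)$ and satisfies, for some $\delta>0$,
\begin{equation}\label{Daf}
\int_0^\infty s\mu(s)\d s=1,\qquad \mu'+\delta\mu\leq0.
\end{equation}
Both $\mu$ and $g$ may be unbounded near zero. Note that $\int_0^\infty s^2|\mu'(s)|\d s=2$. The negative result requires
\begin{equation}\label{sub}
\lim_{s\to0}s\mu(s)=0.
\end{equation}
Since $\mu$ is monotone, \eqref{sub} holds whenever $g$ is bounded. In particular, it holds for all the kernels of \cite{DGMP,DGPT}.

\begin{lemma}\label{kernel}
Assume \eqref{sub}, and let $\hat g(\omega)=\int_0^\infty g(s)\e^{i\omega s}\d s$. Then $\RE\hat g\geq0$, and as $|\omega|\to\infty$
$$
|\hat g(\omega)|=O\Big(\frac{\log|\omega|}{|\omega|}\Big),\qquad
|\omega|\RE\hat g(\omega)\to0,\qquad
\liminf\omega^2\RE\hat g(\omega)>0.
$$
\end{lemma}

\begin{proof}
Let $\omega>0$. As $g$ is nonincreasing, $|\hat g(\omega)|\leq3\int_0^{1/\omega}g$, and \eqref{sub} gives $g(s)=O(|\log s|)$ near zero. Next, by the Fubini theorem,
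$$
\omega^2\RE\hat g(\omega)=\int_0^\infty|\mu'(s)|(1-\cos\omega s)\d s\leq\omega^2\int_0^{2/\omega}s\mu(s)\d s.
$$
The right-hand side is $o(\omega)$. For the lower bound, restrict the first integral to a compact interval on which $\mu'\not\equiv0$ and apply the Riemann-Lebesgue lemma.
\end{proof}

\subsection{Memory spaces}
Following Dafermos \cite{DAF}, we use $\M=L^2_\mu(\R^+;\HH^1)$ and $\H=\HH^1\times\M$. We also set
$$
\Gamma[\eta]=\int_0^\infty|\mu'(s)|\|\eta(s)\|_1^2\d s\geq\delta\|\eta\|_\M^2.
$$

\section{The Solution Semigroup}\label{S3}

\noindent
By a solution we mean a function $u:\R\to\HH^1$ that is prescribed, bounded and measurable on $(-\infty,0]$, and is of class $C^1$ on $[0,\infty)$, where it satisfies \eqref{BBM} in $\HH^{-1}$. The map $u\mapsto B^{-1}\Div\Phi(u)$ is Lipschitz on bounded subsets of $\HH^1$, because $\HH^1\subset L^6$. The contraction principle thus gives local existence and uniqueness. Put
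$$
\eta^t(s)=\int_0^su(t-y)\d y,\qquad \E(t)=\|u(t)\|^2+\|u(t)\|_1^2+\|\eta^t\|_\M^2.
$$
Then the memory term equals $\int_0^\infty\mu(s)A\eta^t(s)\d s$, and $\partial_t\eta=u(t)-\partial_s\eta$. Multiplying \eqref{BBM} by $2u$ and integrating by parts in $s$, we find
$$
\ddt\E+\Gamma[\eta]=2\l f,u\r.
$$
There are no boundary terms, since $\|\eta^t(s)\|_1=O(s)$ and $s^2\mu(s)$ vanishes at zero and at infinity. The next statement adapts a device of \cite{DGMP} to possibly singular kernels.

\begin{proposition}\label{Lambda}
There is $c_1>0$, depending only on $\mu$, with the following property. With $\kappa=c_1\|f\|_{-1}^2$, every solution admits a locally Lipschitz function $\Lambda$, equal to $\E$ if $f=0$, such that
\begin{equation}\label{lam}
|\Lambda-\E|\leq\tfrac14\E+\kappa,\qquad \ddt\Lambda+\tfrac12\Gamma[\eta]\leq\kappa.
\end{equation}
In particular, solutions are global.
\end{proposition}

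\begin{proof}
Fix $\chi\in C_c^1(0,\infty)$ of unit integral, supported where $\mu>0$, and set
$\Lambda=\E-2\int_0^\infty\chi(s)\l f,\eta(s)\r\d s$. Then
$$
\ddt\Lambda+\Gamma[\eta]=-2\int_0^\infty\chi'(s)\l f,\eta(s)\r\d s.
$$
Both integrals are bounded by a constant times $\|f\|_{-1}\|\eta\|_\M$, and the Young inequality gives \eqref{lam}.
\end{proof}

When $g$ is bounded, the equation for $(u,\eta)$ is a locally Lipschitz perturbation of a linear contraction semigroup on $\H$. As in \cite{DGMP,DGPT}, it generates a strongly continuous semigroup $S(t):\H\to\H$, and every solution gives a trajectory $(u(t),\eta^t)$ of $S(t)$.

\section{Statement of the Main Results}\label{S4}

\noindent
Let $U_0$ be the periodic solution of
$$
U_0''+U_0^3=0,\qquad U_0(0)=1,\qquad U_0'(0)=0,
$$
and let $\sigma\in(0,1)$ be the mean value of $U_0^2$. We define
\begin{equation}\label{alpha}
b=\frac{a_3}{3\beta},\qquad \alpha=a_1-b\,\frac{1+5\sigma^2}{2\sigma^2}.
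\end{equation}
Every force $f=f(x)\in H^2(\T)$ of zero mean can be written uniquely as
$$
f=-v''+\alpha v',\qquad v\in H^4(\T)\text{ of zero mean}.
$$

\begin{theorem}\label{main}
There is an absolute constant $K>0$ with the following property. Let $\Phi$ be any flux \eqref{flux}, let the kernel satisfy \eqref{sub}, and assume that
\begin{equation}\label{skew}
\int_\T(v')^3+K\|v\|_{H^4}^4<0.
\end{equation}
Then, for infinitely many integers $n$, equation \eqref{BBM} has a travelling wave solution $u_n(x,y-c_nt)$, of period $2\pi/n$ in $y$, such that
$$
\|u_n\|\geq c\,n^3,
$$
where $c>0$ is independent of $n$.
\end{theorem}

\begin{remark}
Condition \eqref{skew} defines an open set of forces $f(x)$, independent of the kernel. If $\int_\T(v')^3\neq0$, which holds for an open dense set of $v$, then \eqref{skew} is satisfied either by all small positive multiples of $f$ or by all small negative ones. For equation \eqref{model} we have $\alpha=1$. The force \eqref{example} corresponds to $v=\varrho(\sin x-\sin2x)$, for which $\int_\T(v')^3=-\frac32\varrho^3$.
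\end{remark}

The waves are periodic orbits, and a periodic orbit lies in every absorbing set. This has the following consequence.

\begin{corollary}
For every flux \eqref{flux} and every bounded kernel $g$, there are arbitrarily small trigonometric polynomials $f$ for which $S(t)$ has no bounded absorbing set and no global attractor. No bounded subset of $\H$ attracts all individual trajectories.
\end{corollary}

The second theorem shows that the force, and the behavior of $g$ at zero, are responsible for this. Its first part is the analogue of the decay results of \cite{DMP,DGPT}.

\begin{theorem}\label{positive}
Let $\Phi$ be as in \eqref{flux}, and let $\mu$ satisfy \eqref{Daf} only.
\begin{itemize}
\item[(i)] If $f=0$, then $\E(t)\leq{\mathcal Q}(\E(0))\e^{-\varkappa t}$ for some $\varkappa>0$ and some increasing function ${\mathcal Q}$.
\item[(ii)] Let $\ell={\rm ess}\liminf_{s\to0}s^2g''(s)$ belong to $(0,\infty]$. There is ${\mathfrak c}>0$, independent of $f$, with the following property. If $\|f\|_{-1}^2<{\mathfrak c}\ell$, there is $R_f$ such that every solution satisfies $\E(t)\leq R_f$ after a time depending only on a bound for $\E(0)$.
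\end{itemize}
\end{theorem}

\begin{remark}
Suppose that $\ell=\lim_{s\to0}s^2g''(s)$ exists in $[0,\infty]$. If $\ell=0$, then \eqref{sub} holds. Therefore \eqref{BBM} is dissipative for all sufficiently small forces \emph{if and only if} $\ell>0$. A finite positive $\ell$ corresponds to $g(s)\sim\ell|\log s|$. If $\ell=\infty$, as for the fractional kernels $g(s)=Cs^{-\vartheta}\e^{-s}$ with $0<\vartheta<1$, the equation is dissipative for every force.
\end{remark}

\section{Two Lemmas on a Cnoidal Wave}\label{S5}

\noindent
The function $U_0=U_0(\xi)$ is even and satisfies $2(U_0')^2=1-U_0^4$. Its first positive zero is
$$
\tau=\sqrt2\int_0^{\pi/2}\frac{\d y}{\sqrt{1+\sin^2y}},
$$
and $U_0(\xi+2\tau)=-U_0(\xi)$. The fundamental frequency $\nu=\pi/(2\tau)$ thus satisfies
\begin{equation}\label{nu}
\tfrac12<\nu^2<1.
\end{equation}
For a $4\tau$-periodic function $\phi$ of $\xi$, let $\overline\phi$ be its mean and $\Pi\phi=\phi-\overline\phi$. The functions of zero mean split into three orthogonal classes:
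\begin{itemize}
\item $H_\p$, the $2\tau$-periodic ones;
\item $H_+$ and $H_-$, the $2\tau$-antiperiodic ones that are even and odd, respectively.
\end{itemize}

\begin{lemma}\label{spec}
For small $h\geq0$ there is a smooth solution $U=U_h\in H_+$ of
$$
-U''+h^2U=U^3,
$$
with $U_h=U_0+O(h^2)$ in $C^2$. The operator $L_h=-\partial_\xi^2+h^2-3U^2$ has these properties.
\begin{itemize}
\item[(i)] On $H_+$ its first eigenvalue is $-\frac32+O(h^2)$, and the others exceed $1$.
\item[(ii)] On $H_-$ its first eigenvalue is $0$, with eigenfunction $U'$, and the others exceed $1$.
\item[(iii)] On $H_\p$ the operator $\Pi L_h$ is bounded below by a positive constant independent of $h$.
\end{itemize}
\end{lemma}

\begin{proof}
Let first $h=0$. Direct differentiation gives
\begin{equation}\label{ids}
L_0U_0=-2U_0^3,\qquad L_0U_0^2=-1,\qquad L_0U_0^3=3U_0^5-3U_0.
\end{equation}
It also shows that $U_0\sqrt{1+U_0^2}\in H_+$ and $U_0'\in H_-$ are eigenfunctions, with eigenvalues $-\frac32$ and $0$. By the min-max principle and \eqref{nu}, the second eigenvalue on $H_\pm$ is at least $9\nu^2-3>\frac32$. This proves (i) and (ii).

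On the even part of $H_\p$, the second eigenvalue of $\Pi L_0$ is at least $16\nu^2-3>5$. By \eqref{ids},
\begin{equation}\label{evenp}
\Pi L_0(U_0^2-\sigma)=3\sigma(U_0^2-\sigma),
\end{equation}
so the first one is $3\sigma>0$. An odd nonzero element of $H_\p\cap H^1$ vanishes at $0$ and at $\tau$. Its restriction to $(0,\tau)$ extends to an element of $H_-\cap H^1$, which is not a multiple of $U_0'$ because $U_0'(\tau)\neq0$. By (ii), the quadratic form of $L_0$ is positive on it. The spectrum being discrete, (iii) follows.

Since $L_0$ is invertible on $H_+$, the implicit function theorem provides $U_h$. The potential changes by $O(h^2)$, and so do the eigenvalues. Finally, $L_hU_h'=0$ by differentiation.
\end{proof}

For $s\geq0$ we introduce the even $2\tau$-periodic function
$$
Z_s=1+3(\Pi L_h+s)^{-1}\Pi U^2.
$$
Whenever $L_h+s$ is invertible on $H_+$, we define
\begin{equation}\label{symbol}
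M_h(s_1,s_2,s)=3\l(L_h+s)^{-1}U,UZ_{s_1}Z_{s_2}\r+\tfrac12\l Z_{s_1},Z_{s_2}\r.
\end{equation}
By Lemma \ref{spec}, $M_h\to M_0$ in $C^2([0,1]^3)$ as $h\to0$. The energy transfer will be governed by the number
$$
\gamma_h=\partial_{s_1}M_h(0,0,0)-\partial_sM_h(0,0,0).
$$

\begin{lemma}\label{gamma}
We have $M_0(0,0,0)=-\dfrac{1+3\sigma^2}{4\sigma^2}$ and $\gamma_0>0$.
\end{lemma}

\begin{proof}
Write $U=U_0$ and $L=L_0$. From $\overline{U^4}=\overline{(U')^2}=\frac12(1-\overline{U^4})$ we get $\overline{U^4}=\frac13$. By \eqref{evenp}, $Z_s=1+3(U^2-\sigma)/(3\sigma+s)$. Hence
$$
Z_0=\frac{U^2}\sigma,\qquad \partial_sZ_s|_{s=0}=-\frac{U^2-\sigma}{3\sigma^2}.
$$
Let $\zeta(\xi)=\int_0^\xi(U^2-\sigma)$, which is odd and $2\tau$-periodic. Since
$$
L(U'\zeta)=-2U''\zeta'-U'\zeta''=3U^5-2\sigma U^3-U,
$$
the identities \eqref{ids} show that
$$
Y\doteq L^{-1}U=\tfrac12(U'\zeta-U^3-\sigma U)\in H_+.
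$$
An integration by parts yields $\l Y,U\r=-\frac14(1+\sigma^2)$. Using $U^3=-\frac12LU$ and $U^5=U+\frac13LU^3$, we then obtain
$$
\l Y,U^3\r=-\frac\sigma2,\qquad
\l Y,U^5\r=\frac19-\frac{1+\sigma^2}4,\qquad
\l L^{-1}Y,U^5\r=\|Y\|^2-\frac\sigma6.
$$
Inserting these values in \eqref{symbol}, we find at the origin
\begin{align*}
M_0&=\frac3{\sigma^2}\l Y,U^5\r+\frac1{6\sigma^2}=-\frac{1+3\sigma^2}{4\sigma^2},\\
\partial_{s_1}M_0&=-\frac1{\sigma^3}\l Y,U^5-\sigma U^3\r-\frac1{6\sigma^3}\Big(\frac13-\sigma^2\Big)=\frac{1-\sigma^2}{12\sigma^3},\\
-\partial_sM_0&=\frac3{\sigma^2}\Big(\|Y\|^2-\frac\sigma6\Big).
\end{align*}
The second quantity is positive because $\sigma<1$. So is the third, because
$$
\|Y\|^2\geq\frac{\l Y,U\r^2}{\sigma}=\frac{(1+\sigma^2)^2}{16\sigma}\geq\frac\sigma4.\qedhere
$$
\end{proof}

\section{The Profile Equation}\label{S6}

\noindent
From here to the end of Section \ref{S9} we assume \eqref{sub}. Let
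$$
\theta=\frac{\sqrt{3/2}}\nu,\qquad
{\mathcal N}=\big\{n\geq1:\ {\rm dist}(\theta n,\Z)\geq\tfrac1{10}\big\}.
$$
By \eqref{nu}, $\frac65<\theta<\frac95$. Thus ${\mathcal N}$ contains at least one of any two consecutive positive integers. Our parameters are
\begin{equation}\label{range}
h=\frac\nu n\quad\text{with $n\in{\mathcal N}$ large},\qquad 0<\eps\leq h^{11/2}.
\end{equation}
The constants $C,c>0$ and the required size of $n$ may depend on $\Phi$, $g$ and $f$. The constants, and all the symbols $O(\cdot)$ and $o(1)$ as $h\to0$, are uniform in $h$ and $\eps$.

\subsection{The ansatz}
We look for solutions
$$
u=\phi(x,\xi)-b,\qquad \xi=\frac1h\Big(y-\frac{\beta h^2}\eps\,t\Big),
$$
where $\phi$ is $4\tau$-periodic in $\xi$. Then $u$ has period $2\pi/n$ in $y$. Set
$$
p_1=a_1-b,\qquad p_2=\frac{a_2}\beta-3b^2,\qquad
\A=-h^2\partial_x^2-\partial_\xi^2,\qquad \omega=\frac{\nu\beta h}\eps.
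$$
Let $G$ be the operator multiplying $\e^{ij\nu\xi}$ by $\hat g(j\omega)$. Equation \eqref{BBM} becomes ${\mathcal P}(\phi)=0$, where
\begin{equation}\label{profile}
\begin{split}
{\mathcal P}(\phi)={}&-\frac\beta{h\eps}\partial_\xi\big[(\A+h^2)\phi-\eps\phi^3-\eps p_2\phi\big]\\
&+\partial_x\big(p_1\phi+\tfrac12\phi^2\big)+h^{-2}G\A\phi-f.
\end{split}
\end{equation}
With $U=U_h$, we write
\begin{equation}\label{ansatz}
\phi=\eps^{-1/2}(U+\eps Q)+Z,\qquad \overline Z=b+w(x).
\end{equation}
Here $Q$ is $2\tau$-antiperiodic in $\xi$, $Z$ is $2\tau$-periodic in $\xi$, and $w$ has zero mean. The $2\tau$-periodic part of $\frac12\phi^2$ is $\frac1{2\eps}U^2+m$, where
$$
m=UQ+\tfrac\eps2Q^2+\tfrac12Z^2.
$$
Finally, we introduce the operators
$$
\L=L_h-h^2\partial_x^2,\qquad
\J=\frac h\beta\,\partial_x\partial_\xi^{-1}\Pi,\qquad
\G=\frac1{\beta h}\,G\,\partial_\xi^{-1}\Pi.
$$
We split \eqref{profile} into its mean in $\xi$, its periodic part and its antiperiodic part, and integrate the last two in $\xi$. Since $U$ and $U^2$ do not depend on $x$, we obtain
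\begin{align}
-w''+(p_1w+\overline m)'&=f,\label{eq0}\\
\Pi\L Z&=\eps\,{\mathcal F}_1,\label{eq1}\\
\L Q&=3UZ^2+p_2U+\J(UZ)+\A\G U+\eps\,{\mathcal F}_2,\label{eq2}
\end{align}
where
\begin{align*}
{\mathcal F}_1&=\Pi\big(6UQZ+3\eps Q^2Z+Z^3+p_2Z\big)+\J(p_1Z+m)+\A\G Z,\\
{\mathcal F}_2&=3QZ^2+3UQ^2+\eps Q^3+p_2Q+\J(p_1Q+QZ)+\A\G Q.
\end{align*}
We shall first solve \eqref{eq2} only up to a multiple of $U'$. If \eqref{eq0} and \eqref{eq1} hold, and the two sides of \eqref{eq2} differ by $\lambda U'$ with $\lambda\in\R$, then
\begin{equation}\label{defect}
{\mathcal P}(\phi)=-\frac{\beta\lambda}{h\sqrt\eps}\,U''.
\end{equation}

\subsection{The linear estimates}
We work in the algebra $X=H^4(\T;H^1(\R/4\tau\Z))$, with norm
$$
|\phi|^2=\sum_{k\in\Z}(1+k^2)^4\|\phi_k\|_{H^1}^2,\qquad \phi=\sum_k\phi_k(\xi)\e^{ikx}.
$$
On functions of $x$ alone this is the $H^4$ norm. The same symbol denotes operator norms on $X$. Since $\omega\geq ch^{-9/2}$, Lemma \ref{kernel} gives
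\begin{equation}\label{Gsmall}
|\G|\leq Ch^3.
\end{equation}

On the $k$-th Fourier mode, $\L$ acts as $L_h+h^2k^2$. Let $\RR_\p$ be the inverse of $\Pi\L$ on $H_\p$-valued functions. Let $\RR$ be the inverse of $\L$ on antiperiodic functions orthogonal to $U'$ in $L^2(\d x\,\d\xi)$, extended by $\RR U'=0$. Thus $\L\RR\psi-\psi\in\R U'$. We write $\RR_+$ for $\RR$ followed by the projection on the functions even in $\xi$.

\begin{lemma}\label{resolvent}
For large $n\in{\mathcal N}$ these operators are well defined, and
\begin{gather*}
|\RR_\p|+|\RR_\p\J|+|\RR_\p\A|\leq C,\qquad
|\RR|+|\RR\A|\leq Ch^{-2},\\
|\RR\J|+|\RR_+|+|\RR_+\A|\leq Ch^{-1}.
\end{gather*}
On functions independent of $x$, the operators $\RR$ and $\RR\A$ are bounded by $C$. Moreover, for an absolute constant $K_1$ and all $k_1,k_2\in\Z$,
\begin{equation}\label{Mbound}
\big|M_h\big(h^2k_1^2,h^2k_2^2,h^2k^2\big)\big|\leq K_1\min\{h^{-1},1+|k|\},\qquad k=k_1+k_2.
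\end{equation}
\end{lemma}

\begin{proof}
The $H^1$ norm is uniformly equivalent to the form norm of $L_h+4$, for which $L_h$ is selfadjoint. The same holds for $\Pi L_h$ on $H_\p$. Up to absolute constants, the resolvent norms are therefore the inverse distances to the spectra in Lemma \ref{spec}. On the $k$-th mode they are bounded by
\begin{itemize}
\item $(1+h^2k^2)^{-1}$ on $H_\p$;
\item $(hk)^{-2}$ on $H_-$ if $k\neq0$, and $1$ on the complement of $U'$ if $k=0$;
\item $(1+h^2k^2)^{-1}$ on $H_+$ if $h|k|\notin[1,2]$;
\item $h^{-1}$, hence also $|k|$, on $H_+$ if $h|k|\in[1,2]$.
\end{itemize}
For the last bound, note that $n\in{\mathcal N}$ implies
$$
\big|h^2k^2-\tfrac32\big|=h\,\big||k|-\theta n\big|\,\big(h|k|+\sqrt{3/2}\big)\geq\frac h{10},
$$
which dominates the shift $O(h^2)$ of the first eigenvalue.

The operator $\J$ costs a factor $Ch|k|$. For $\A$ we use $\A=\L+3U^2-h^2$, together with the fact that $\RR\L$ is the projection removing the component along $U'$. The operator bounds follow. Since $Z_s$ is bounded in $H^1$ uniformly in $s\geq0$, so does \eqref{Mbound}.
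\end{proof}

\section{A Family of Approximate Waves}\label{S7}

\subsection{The leading terms}
For $z=z(x)$ let
$$
\K z=z+3\RR_\p\Pi(U^2z)=\sum_kz_kZ_{h^2k^2}(\xi)\e^{ikx}.
$$
Then $\Pi\L\K z=0$ and $\overline{\K z}=z$. Moreover, $\K z$ is even in $\xi$ and $|\K|\leq C$. Given $w$, we set
$$
Z_*=\K(b+w),\qquad Q_*=\RR\big[3UZ_*^2+p_2U+\J(UZ_*)\big],
$$
and we look for $Z=Z_*+P$ and $Q=Q_*+q$, with $P$ valued in $H_\p$ and $q$ antiperiodic.

Define the symmetric bilinear operator
$$
N(z,\tilde z)=\sum_{k_1,k_2}M_h\big(h^2k_1^2,h^2k_2^2,h^2(k_1+k_2)^2\big)z_{k_1}\tilde z_{k_2}\e^{i(k_1+k_2)x}.
$$
The function $\RR\J(UZ_*)$ is odd in $\xi$, and $\RR U$ is independent of $x$. Therefore
$$
\overline{UQ_*}+\tfrac12\overline{Z_*^2}=N(b+w,b+w)+{\rm const},
$$
and consequently
\begin{equation}\label{mbar}
\overline m=2bN(1,w)+N(w,w)+r+{\rm const},
\end{equation}
where
$$
r=\overline{Uq+\tfrac\eps2Q^2+Z_*P+\tfrac12P^2}.
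$$

Let $F$ be the primitive of $f$ with zero mean. Let $\SS$ be the Fourier multiplier that vanishes at $k=0$ and otherwise has symbol
$$
\big[p_1+2bM_h(0,h^2k^2,h^2k^2)-ik\big]^{-1}.
$$
Since $M_h$ is real, this symbol is bounded by $1/|k|$. By \eqref{Mbound}, there is an absolute constant $K_0\geq1$ such that
\begin{equation}\label{K0}
|\SS N(z,\tilde z)|\leq K_0|z||\tilde z|.
\end{equation}
Thus the smoothing of the mean equation compensates exactly the loss at $|k|\approx\theta n$. By Lemma \ref{gamma} and \eqref{alpha}, the symbol of $\SS$ converges for each $k\neq0$ to $(\alpha-ik)^{-1}$. As $F=\alpha v-v'\in H^3$, dominated convergence gives
\begin{equation}\label{SF}
|\SS F-v|\to0\qquad\text{as }h\to0.
\end{equation}

\subsection{The fixed point}
Equations \eqref{eq0}--\eqref{eq2}, the last one modulo $\R U'$, are satisfied if
\begin{align}
w&=\SS\big[F-N(w,w)-r\big],\label{fp0}\\
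P&=\eps\RR_\p{\mathcal F}_1,\label{fp1}\\
q&=\RR\big[3U(2Z_*+P)P+\J(UP)+\A\G U+\eps{\mathcal F}_2\big].\label{fp2}
\end{align}

\begin{proposition}\label{fixed}
Let $|v|\leq1/(32K_0)$, and let $n\in{\mathcal N}$ be large. For every $\eps\in(0,h^{11/2}]$, system \eqref{fp0}--\eqref{fp2} has a solution $(w,P,q)\in X^3$. It depends continuously on $\eps$ and satisfies
\begin{gather}
|Z|\leq C,\qquad |Q|\leq Ch^{-1},\qquad |r|\leq Ch^{5/2},\label{est1}\\
|w|\leq2|v|+o(1),\qquad |w-v|\leq4K_0|v|^2+o(1).\label{est2}
\end{gather}
\end{proposition}

\begin{proof}
Let ${\mathcal T}$ be the map defined by the right-hand sides of the system. We consider it on the ball of radius $\rho=1/(8K_0)$ for the norm
$$
[w,P,q]=|w|+h^{-3}|P|+h^{-1/2}|q|.
$$
Below, saying that a quantity is \emph{of order} $h^a$ means that both its $X$-norm and its Lipschitz constant on this ball are at most $Ch^a$.

The functions $Z_*$ and $Z$ are of order $1$. Since $3UZ_*^2+p_2U$ is even in $\xi$, Lemma \ref{resolvent} shows that $Q_*$ is of order $h^{-1}$. Hence so are $Q$ and $m$. We now examine the three components of ${\mathcal T}$, using Lemma \ref{resolvent} and \eqref{Gsmall}.

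\smallskip\noindent
\emph{The second component.} The function $\RR_\p{\mathcal F}_1$ is of order $h^{-1}$. Thus the right-hand side of \eqref{fp1} is of order $\eps h^{-1}\leq h^{9/2}$. Multiplied by the weight $h^{-3}$, it is of order $h^{3/2}$.

\smallskip\noindent
\emph{The third component.} The first two terms in \eqref{fp2} are of order $h^{-2}h^3=h$. The term $\RR\A\G U$ is a fixed function independent of $x$, of norm at most $Ch^3$. The largest term in ${\mathcal F}_2$ is $3UQ^2$, so that $\eps\RR{\mathcal F}_2$ is of order $\eps h^{-4}\leq h^{3/2}$. Multiplied by the weight $h^{-1/2}$, the right-hand side of \eqref{fp2} is of order $h^{1/2}$.

\smallskip\noindent
\emph{The first component.} The function $r$ is of order $h^{1/2}$. By \eqref{K0}, the Lipschitz constant of $\SS N(w,w)$ is at most $2K_0\rho=\frac14$.

\smallskip
For small $h$, the Lipschitz constant of ${\mathcal T}$ is therefore at most $\frac12$. By \eqref{SF}, we also have $[{\mathcal T}(0)]\leq|v|+o(1)\leq\rho/2$. So ${\mathcal T}$ is a contraction of the ball, and its fixed point has norm at most $2|v|+o(1)$. Equation \eqref{fp0} then gives \eqref{est2}. The fixed point is continuous in $\eps$, because ${\mathcal T}$ is.

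It remains to improve the bound on $r$, in which $q$ enters only through its even part $q_+$. From \eqref{fp1} we have $|P|\leq Ch^{9/2}$. Projecting \eqref{fp2} on even functions, we lose only $h^{-1}$ in place of $h^{-2}$:
$$
|q_+|\leq C\big(h^{-1}|P|+h^3+\eps h^{-3}\big)\leq Ch^{5/2}.
$$
Since also $\eps|Q|^2\leq Ch^{7/2}$, we conclude that $|r|\leq Ch^{5/2}$.
\end{proof}

\section{The Energy Balance}\label{S8}

\noindent
Let $\phi=\sum\phi_{kj}\e^{ikx+ij\nu\xi}$ be the function given by \eqref{ansatz} and Proposition \ref{fixed}. We introduce the power dissipated by the oscillating part and the net power supplied by the mean flow:
\begin{align*}
{\mathsf D}(\eps)&=h^{-2}\sum_{k}\sum_{j\neq0}\RE\hat g(j\omega)\,(h^2k^2+\nu^2j^2)|\phi_{kj}|^2,\\
{\mathsf W}(\eps)&=\l f,w\r-\|w'\|^2.
\end{align*}
For fixed $n$, both are continuous functions of $\eps$.

\begin{lemma}\label{balance}
If ${\mathsf D}(\eps)={\mathsf W}(\eps)$, then ${\mathcal P}(\phi)=0$.
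\end{lemma}

\begin{proof}
We know that \eqref{defect} holds for some $\lambda\in\R$. Integrating its oscillating part in $\xi$, we see that $(I-\eps\G)\A\Pi\phi\in H^3(\T;H^1)$. By \eqref{Gsmall}, the multiplier $I-\eps\G$ is invertible. Hence $\phi\in X\cap H^2(\T;H^3)$, and we may multiply \eqref{defect} by $\phi$. The first two terms of \eqref{profile} contribute nothing, and we are left with
$$
{\mathsf D}(\eps)-{\mathsf W}(\eps)=\frac{\beta\lambda}{h\eps}\l U',U'+\eps Q_\xi\r.
$$
The last scalar product is positive by \eqref{est1}. Thus $\lambda=0$.
\end{proof}

\begin{lemma}\label{work}
Uniformly in $\eps$, we have
$$
{\mathsf W}(\eps)=-\gamma_hh^2\int_\T(w')^3+O(h^{5/2}).
$$
\end{lemma}

\begin{proof}
Multiply \eqref{eq0} by $w$ and use \eqref{mbar}. The operator $w\mapsto N(1,w)$ has a real even symbol, so $\l w',N(1,w)\r=0$. By \eqref{est1},
$$
{\mathsf W}(\eps)=-\l w',\overline m\r=-\l w',N(w,w)\r+O(h^{5/2}).
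$$
Denote by $M^0,M^1,M^2$ the values of $M_h$, $\partial_{s_1}M_h$ and $\partial_sM_h$ at the origin. We claim that, with $k=k_1+k_2$,
$$
\big|M_h(h^2k_1^2,h^2k_2^2,h^2k^2)-M^0-h^2M^1(k_1^2+k_2^2)-h^2M^2k^2\big|\leq Ch^3(k_1^4+k_2^4).
$$
If $h|k_1|$ and $h|k_2|$ are at most $\frac12$, this is the Taylor formula. Otherwise $h^3(k_1^4+k_2^4)\geq1/(16h)$, and each term on the left is separately bounded by the right-hand side, the first one thanks to \eqref{Mbound}.

Since $w$ is bounded in $H^4$, the claim gives
$$
N(w,w)=M^0w^2-2h^2M^1ww''-h^2M^2(w^2)''+O(h^3)\qquad\text{in }L^2.
$$
Integrating by parts,
$$
\l w',w^2\r=0,\qquad 2\l w',ww''\r=-\int_\T(w')^3,\qquad \l w',(w^2)''\r=\int_\T(w')^3.
$$
As $\gamma_h=M^1-M^2$, the result follows.
\end{proof}

\begin{lemma}\label{diss}
We have ${\mathsf D}(\eps)\geq c\,\eps h^{-4}$ and $\|\phi-b\|\geq c\,\eps^{-1/2}$. Moreover, for each fixed $n$, ${\mathsf D}(\eps)\to0$ as $\eps\to0$.
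\end{lemma}

\begin{proof}
The functions $U_0$ and $\cos\nu\xi$ have the same sign everywhere. Together with \eqref{ansatz} and \eqref{est1}, this gives $|\phi_{01}|\geq c\,\eps^{-1/2}$, whence the bound on $\|\phi-b\|$. All the terms of ${\mathsf D}$ are nonnegative. Keeping only the one with $(k,j)=(0,1)$ and using Lemma \ref{kernel}, we get
$$
{\mathsf D}(\eps)\geq c\,h^{-2}\omega^{-2}\eps^{-1}\geq c\,\eps h^{-4}.
$$
On the other hand, $|\phi|^2\leq C\eps^{-1}=C\omega/(\nu\beta h)$. Hence
$$
{\mathsf D}(\eps)\leq Ch^{-3}\,\omega\sup_{j\neq0}\RE\hat g(j\omega).
$$
For fixed $h$, the right-hand side tends to zero as $\omega\to\infty$, again by Lemma \ref{kernel}.
\end{proof}

\section{The Travelling Waves: Proof of Theorem \ref{main}}\label{S9}

\noindent
Let $K_2$ be an absolute constant such that
$$
\Big|\int_\T(z')^3-\int_\T(\tilde z')^3\Big|\leq K_2(|z|+|\tilde z|)^2|z-\tilde z|
$$
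for all $z,\tilde z\in H^4(\T)$, and set $K=36K_0K_2$. Taking $z=v$ and $\tilde z=0$, we see that \eqref{skew} implies $|v|<1/(36K_0)$. So Proposition \ref{fixed} applies, and \eqref{est2} gives
$$
\int_\T(w')^3\leq\int_\T(v')^3+K|v|^4+o(1).
$$
By \eqref{skew}, the right-hand side is bounded above by a negative constant for small $h$. Since $\gamma_h\to\gamma_0>0$, Lemma \ref{work} yields
$$
c\,h^2\leq{\mathsf W}(\eps)\leq Ch^2,\qquad 0<\eps\leq h^{11/2},
$$
for all large $n\in{\mathcal N}$.

Fix such an $n$. By Lemma \ref{diss}, ${\mathsf D}(\eps)<{\mathsf W}(\eps)$ when $\eps$ is close to zero. At the other endpoint, provided that $n$ is large,
$$
{\mathsf D}(h^{11/2})\geq c\,h^{3/2}>{\mathsf W}(h^{11/2}).
$$
By continuity, ${\mathsf D}(\eps_n)={\mathsf W}(\eps_n)$ for some $\eps_n$. Lemma \ref{balance} shows that the corresponding $u_n=\phi-b$ solves \eqref{BBM} for all $t\in\R$. It has zero mean, belongs to $H^3(\T^2)$, and travels along $y$ with speed $c_n=\beta h^2/\eps_n$.

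Finally, $c\,\eps_nh^{-4}\leq{\mathsf D}(\eps_n)\leq Ch^2$, so that $\eps_n\leq Ch^6$. Lemma \ref{diss} then gives $\|u_n\|\geq c\,n^3$.
\qed

\section{Decay and Dissipativity: Proof of Theorem \ref{positive}}\label{S10}

\noindent
In this section the constants depend only on $\Phi$ and $\mu$. Let
$$
\psi(\rho)=\int_0^\rho s^2|\mu'(s)|\d s.
$$
By \eqref{Daf}, $0<\psi(\rho)\leq2$ for every $\rho>0$. Let $\Lambda$ and $\kappa$ be as in Proposition \ref{Lambda}.

\begin{lemma}\label{step}
There is $c_2\in(0,1)$ with the following property. If $T\geq0$ and $\Lambda(T)=R^2\geq12\kappa$ with $R>0$, then
$$
\Lambda(T+3)\leq\max\Big\{\frac34R^2,\ R^2+3\kappa-c_2R^2\psi\Big(\frac{c_2}{1+R^2}\Big)\Big\}.
$$
\end{lemma}

\begin{proof}
By \eqref{lam}, $\Lambda$ increases by at most $3\kappa\leq R^2/4$ on any subinterval of $[T,T+3]$. If $\Lambda\leq R^2/2$ at some point of this interval, we are done. Otherwise, \eqref{lam} gives
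$$
\tfrac13R^2\leq\E\leq2R^2\qquad\text{on }[T,T+3].
$$
For $t\in[T+1,T+3]$, splitting the integral at $s=1$, we have
$$
\int_0^\infty\mu(s)\|\eta^t(s)\|_1\d s\leq\sup_{[t-1,t]}\|u\|_1+\sqrt{g(1)}\,\|\eta^t\|_\M\leq CR.
$$
Since also $\|f\|_{-1}\leq CR$, the equation yields $\|u_t(t)\|_1\leq CR(1+R^2)$ on the same interval.

Now let $t\in[T+2,T+3]$. If $\|\eta^t\|_\M^2\geq R^2/6$, then $\Gamma[\eta^t]\geq\delta R^2/6$. If not, then $\|u(t)\|_1\geq R/4$. In that case, for $c_2$ small and $s\leq\rho\doteq c_2/(1+R^2)$,
$$
\|\eta^t(s)\|_1\geq s\|u(t)\|_1-CR(1+R^2)s^2\geq\tfrac18Rs,
$$
whence $\Gamma[\eta^t]\geq R^2\psi(\rho)/64$. In both cases $\Gamma[\eta^t]\geq2c_2R^2\psi(\rho)$, provided that $c_2$ is small enough. Integrating \eqref{lam} over $[T,T+3]$ completes the proof.
\end{proof}

\subsection*{Proof of (i)}
Here $\kappa=0$, and $\Lambda=\E$ is nonincreasing. Lemma \ref{step} gives $\E(T+3)\leq\vartheta\E(T)$ for all $T\geq0$, where $\vartheta<1$ depends only on a bound for $\E(0)$. Hence $\E\leq1$ after a time depending only on that bound. From then on, the same inequality holds with a fixed $\vartheta<1$.

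\subsection*{Proof of (ii)}
By the definition of $\ell$,
$$
\liminf_{R\to\infty}\,c_2R^2\psi\Big(\frac{c_2}{1+R^2}\Big)\geq c_2^2\ell.
$$
Put ${\mathfrak c}=c_2^2/(3c_1)$, so that the assumption on $f$ reads $3\kappa<c_2^2\ell$. By Lemma \ref{step}, there are $R_0,d>0$ such that
$$
\Lambda(T)\geq R_0^2\quad\Longrightarrow\quad\Lambda(T+3)\leq\Lambda(T)-d.
$$
In any case, $\Lambda$ increases by at most $3\kappa$ in three units of time. It follows that $\Lambda(t)\leq R_0^2+6\kappa$ for all $t\geq3+3|\Lambda(0)|/d$. The first inequality in \eqref{lam} converts this into the required bound on $\E$.
\qed

\end{document}
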